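\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newcommand\bE{\mathbb{E}}
\newcommand\bH{\mathbb{H}}
\newcommand\bM{\mathbb{M}}
\newcommand\bR{\mathbb{R}}
\newcommand\bY{\mathbb{Y}}
\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}

\begin{document}

\title[Optimal noise spaces for non-local SPDEs]{Optimal noise spaces for stochastic partial differential equations with space-time non-local operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
$$
\partial_t^\alpha u=\phi(\Delta)u+f(u)+\partial_t^\beta\sum_{k=1}^\infty\int_0^t g^k(u)\,dw^k_s,\quad t>0,\ x\in\bR^d,
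$$
where $\alpha\in(0,2)$, $\beta<\alpha+1/2$ and $\phi$ is any Bernstein function. For all $p,q\in[2,\infty)$ we find the largest space of coefficients $g$ that gives maximal $L_q(L_p)$-regularity. At the critical order $\beta=1/2$, where earlier results lose an $\varepsilon$ of smoothness, the exact requirement for $q>2$ is half a power of a logarithm. The theorem allows Muckenhoupt weights and general memory kernels, among them all completely monotone ones.

We also admit noise of top order. For gradient noise $\sigma u_{x^1}$ the equation is well posed in $L_2$ if and only if $\sigma^2<2\sin(\pi\alpha/2)$. Unless $\alpha=1$, no $\sigma\ne0$ gives well-posedness in every $L_p$. For space-time white noise we obtain a sharp integral criterion.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns stochastic equations with memory in time and jumps in space. The model case is
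\begin{equation}\label{frac}
\partial_t^\alpha u=\phi(\Delta)u+f(u)+\partial_t^\beta\sum_{k=1}^\infty\int_0^t g^k(u)\,dw^k_s,\quad t>0,\ x\in\bR^d,
\end{equation}
with zero initial data. The Caputo derivative $\partial_t^\alpha$ accounts for trapping of particles. The operator $\phi(\Delta)$ generates a subordinate Brownian motion and accounts for long jumps. The $w^k$ are independent Wiener processes. Equation \eqref{frac} is shorthand for
\begin{equation}\label{main}
u(t)=\int_0^t a(t-s)\big(\phi(\Delta)u+f(u)\big)(s)\,ds+\sum_{k=1}^\infty\int_0^t b(t-s)g^k(u)(s)\,dw^k_s
\end{equation}
with the kernels
\begin{equation}\label{powers}
a(t)=\frac{t^{\alpha-1}}{\Gamma(\alpha)},\quad b(t)=\frac{t^{\alpha-\beta}}{\Gamma(1+\alpha-\beta)},\qquad 0<\alpha<2,\quad \beta<\alpha+\tfrac12 .
\end{equation}

For $\alpha<1$ and $p\ge2$, Kim, Park and Ryu \cite[Section 2]{KPR} proved that \eqref{frac} has a unique solution with values in $H_p^{\phi,\gamma+2}$. They assume that $f$ and $g$ are of lower order in $u$ and take values in $H_p^{\phi,\gamma}$ and $H_p^{\phi,\gamma+c_0}(l_2)$ respectively, where
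\begin{equation}\label{c0}
c_0=\frac{(2\beta-1)^+}{\alpha}+\kappa1_{\beta=1/2},\qquad \kappa>0 .
\end{equation}
Our aim is to find the exact requirement on $g$, and to see how far the lower-order assumption can be relaxed.

We treat \eqref{main} for general kernels. With $\tilde a,\tilde b$ denoting Laplace transforms, put
\begin{equation}\label{Psi}
R(r,\lambda):=\frac{(1+\lambda)\tilde b(r)}{1+\lambda\tilde a(r)},\qquad
\Psi(\lambda):=\Big(\int_1^\infty R(r,\lambda)^2\,dr\Big)^{1/2}.
\end{equation}
For $p\ge2$ and $q>2$ we prove
\begin{equation}\label{intro}
\begin{split}
&\bE\|(1-\phi(\Delta))u\|^q_{L_q((0,T);L_p)}\\
&\qquad\le C\,\bE\Big(\|f(0)\|^q_{L_q((0,T);L_p)}+\|\Psi(-\phi(\Delta))g(0)\|^q_{L_q((0,T);L_p(l_2))}\Big),
\end{split}
\end{equation}
and we show that no weaker spatial norm of $g(0)$ can be used. For the kernels \eqref{powers}, $\Psi$ is comparable to
\begin{equation}\label{Psistar}
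\Psi_*(\lambda):=\begin{cases}1&:\ \beta<1/2\\ \big(\log(e+\lambda)\big)^{1/2}&:\ \beta=1/2\\ (1+\lambda)^{(2\beta-1)/(2\alpha)}&:\ \beta>1/2.\end{cases}
\end{equation}
Thus, when $\beta=1/2$ and $\phi$ is unbounded, no $\kappa>0$ in \eqref{c0} is optimal, and the statement with $\kappa=0$ is false. We find the optimal space for $q=2$ as well. If $p<2$ or $q<2$, no translation invariant norm works.

We next review earlier work. The $L_p$-theory of the stochastic heat equation is due to Krylov \cite{Kr}. Its $L_q(L_p)$ version for operators with an $H^\infty$-calculus is due to van Neerven, Veraar and Weis \cite{NVW12}, who also showed that it can fail for $q=2<p$. Time-fractional equations with second-order operators were studied in \cite{CKK} for $p=2$ and in \cite{KKL} for $p\geq2$. For power kernels with $\beta>1/2$, the estimate of the stochastic convolution was proved by Desch and Londen \cite{DL} and, with weights in time, by Lorist and Veraar \cite{LV}. So for power kernels with $\beta\neq1/2$ and $q>2$, the linear form of \eqref{intro} is essentially known. More recently, Yang and Zhou \cite{YZ} added L\'evy noise to \eqref{frac}, keeping the loss $\kappa$ at $\beta=1/2$, and Tao and He \cite{TH} considered non-autonomous equations with Hilfer derivatives. To our knowledge, the optimal space was not known at $\beta=1/2$ or for general kernels.

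A distinctive feature of Krylov's theory is that gradient noise $\sigma u_{x^1}$ is allowed under one condition, $\sigma^2<2$, for all $p\geq2$. Brze\'zniak and Veraar \cite{BV} showed that for other first-order noises the condition depends on $p$. For \eqref{frac} with $\phi(\Delta)=\Delta$, gradient noise is of top order when $\beta=(1+\alpha)/2$, a case excluded in \cite{CKK,KKL,KPR}. We prove that the exact condition in $L_2$ is $\sigma^2<2\sin(\pi\alpha/2)$, and that the analogue of Krylov's $p$-independent theorem is false for every $\alpha\ne1$. We do not determine the exact threshold for $p>2$.

The proof of \eqref{intro} follows the scheme of \cite{NVW12,DL}. A Cauchy integral, of the kind used by Kalton and Weis \cite{KW}, reduces the problem to scalar kernels, and these are controlled by a maximal function. Our additional observation is that a contour integral in the Laplace variable dominates each scalar kernel by a decreasing function with comparable $L_2$-norm. This replaces the scaling argument, which is unavailable at $\beta=1/2$ and for general kernels.

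Section \ref{sec2} states the results, and Section \ref{sec3} treats the linear equation. Sections \ref{sec4}--\ref{sec6} prove the theorems. Computations for particular kernels are in Appendix \ref{app}.

We close with notation. Put $\Sigma_\vartheta:=\{z\ne0:|\arg z|<\vartheta\}$. A tilde denotes the Laplace transform in $t$, a hat the Fourier transform in $x$, and $*$ convolution on $(0,\infty)$. We write $x\sim y$ if $C^{-1}x\le y\le Cx$, and $p'=p/(p-1)$. The symbol $\|\cdot\|_p$ is the norm of $L_p(\bR^d)$ or of $L_p(l_2)=L_p(\bR^d;l_2)$. By $\bM$ we denote the uncentered maximal operator in $t$, and by $\cA_r$ the Muckenhoupt class on $\bR$; in particular $\rho\in\cA_1$ means $\bM\rho\le C\rho$. Functions are complex-valued unless stated otherwise.

\section{Main Results}\label{sec2}

We begin with the kernels. The following assumption is in force throughout. It is a sectorial form of the $1$-regularity of Pr\"uss \cite{Pr}.

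\begin{assumption}\label{ker}
The functions $a,b$ are real, and $\int_0^\infty e^{-\mu t}(|a|+b^2)\,dt<\infty$ for all $\mu>0$. The transforms $\tilde a,\tilde b$ are positive on $(0,\infty)$. For some $\vartheta\in(\pi/2,\pi)$ and $\kappa_0,\varepsilon_0>0$, they extend holomorphically and without zeros to $\Sigma_\vartheta$, where
$$
|z\tilde a'(z)|\le\kappa_0|\tilde a(z)|,\qquad |z\tilde b'(z)|\le\kappa_0|\tilde b(z)|,\qquad|\arg\tilde a(z)|\le\pi-\varepsilon_0 .
$$
\end{assumption}

The kernels \eqref{powers} qualify, since $\tilde a=z^{-\alpha}$ and $\tilde b=z^{\beta-\alpha-1}$. So do all nonzero completely monotone $a\in L_1(0,1)$ and $b\in L_2(0,1)$, by Lemma \ref{cm}. This covers multi-term, distributed-order and tempered time derivatives of order at most one.

We turn to the spatial operator. Let $\phi\not\equiv0$ be a Bernstein function, that is,
$$
\phi(\lambda)=c\lambda+\int_{(0,\infty)}(1-e^{-\lambda t})\,\Pi(dt),\qquad c\geq0,\quad\int_{(0,\infty)}(1\wedge t)\,\Pi(dt)<\infty,
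$$
for a nonnegative measure $\Pi$. Write $F(A)$ for the Fourier multiplier with symbol $F(\phi(|\xi|^2))$, so that $A=-\phi(\Delta)$, and put $B:=1+A$. Let $\cS_0$ consist of the Schwartz functions $v$ with $\hat v\in C_c^\infty(\bR^d\setminus\{0\})$, and let $\cS_0(l_2)$ consist of finite sequences of such functions. For $1<p<\infty$ and $\gamma\in\bR$, the spaces $H_p^{\phi,\gamma}$ and $H_p^{\phi,\gamma}(l_2)$ are the completions of $\cS_0$ and $\cS_0(l_2)$ in the norm $\|B^{\gamma/2}v\|_p$. They are the spaces used in \cite{KPR}. By Lemma \ref{mult} below, all the multipliers that follow act on this scale.

\begin{defn}\label{Y}
For $p,q\in[2,\infty)$, the noise space $Y^\gamma_{p,q}$ consists of all $g\in H_p^{\phi,\gamma}(l_2)$ for which
$$
\|g\|_{Y^\gamma_{p,q}}:=\begin{cases}\|\Psi(A)B^{\gamma/2}g\|_p&:\ q>2\\[1mm]
\big(\int_1^\infty\|R(r,A)B^{\gamma/2}g\|_p^2\,dr\big)^{1/2}&:\ q=2\end{cases}
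$$
is finite. Here $R$ and $\Psi$ are given by \eqref{Psi}.
\end{defn}

The two expressions coincide if $p=2$.

Let the $w^k$ be independent Wiener processes relative to a complete filtration $(\mathscr F_t)$, and let $\mathcal P$ be the predictable $\sigma$-field. Fix $T<\infty$ and a weight $\rho$. Define
\begin{align*}
\bH^{\gamma}_{p,q}&:=L_q\big(\Omega\times(0,T),\mathcal P,\rho(t)\,dt\,d\mathbb P;H_p^{\phi,\gamma}\big),\\
\bY^\gamma_{p,q}&:=L_q\big(\Omega\times(0,T),\mathcal P,\rho(t)\,dt\,d\mathbb P;Y_{p,q}^{\gamma}\big).
\end{align*}
If $q\ge2$ and $\rho\in\cA_{q/2}$, H\"older's inequality shows that these processes are square integrable on $\Omega\times(0,T)$.

\begin{defn}
A process $u\in\bH^{\gamma+2}_{p,q}$ is a solution of \eqref{main} if, for each Schwartz function $\varphi$,
$$
(u(t),\varphi)=\int_0^ta(t-s)(-Au+f(u),\varphi)\,ds+\sum_k\int_0^tb(t-s)(g^k(u),\varphi)\,dw^k_s
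$$
a.e. on $\Omega\times(0,T)$.
\end{defn}

For the kernels \eqref{powers} this is the notion used in \cite{KPR}. As there, $f(u)$ and $g(u)$ may also depend on $(\omega,t,x)$.

\begin{assumption}\label{lip}
If $u\in\bH^{\gamma+2}_{p,q}$, then $f(u)\in\bH^\gamma_{p,q}$ and $g(u)\in\bY^\gamma_{p,q}$. There are constants $L_f,L_g,N$ such that, for all $\omega,t$ and $u,v\in H_p^{\phi,\gamma+2}$,
\begin{align*}
\|f(t,u)-f(t,v)\|_{H_p^{\phi,\gamma}}&\le L_f\|u-v\|_{H_p^{\phi,\gamma+2}}+N\|u-v\|_{H_p^{\phi,\gamma}},\\
\|g(t,u)-g(t,v)\|_{Y^\gamma_{p,q}}&\le L_g\|u-v\|_{H_p^{\phi,\gamma+2}}+N\|u-v\|_{H_p^{\phi,\gamma}}.
\end{align*}
\end{assumption}

The next two theorems are our main result.

\begin{thm}\label{T1}
Let $p,q\in[2,\infty)$, $\rho\in\cA_{q/2}$ and $\gamma\in\bR$. There are constants $M_0,M_1\geq0$, depending only on $a,b,d,p,q,\rho$, with the following property. If Assumption \ref{lip} holds and
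\begin{equation}\label{small}
M_0L_f+M_1L_g<1,
\end{equation}
then \eqref{main} has a unique solution $u\in\bH^{\gamma+2}_{p,q}$, and
\begin{equation}\label{est}
\|u\|_{\bH^{\gamma+2}_{p,q}}\le C\big(\|f(0)\|_{\bH^\gamma_{p,q}}+\|g(0)\|_{\bY^\gamma_{p,q}}\big).
\end{equation}
Here $C$ depends only on the parameters above, $T$, $L_f$, $L_g$ and $N$. If $\tilde b/\tilde a\in L_2(1,\infty)$, one can take $M_1=0$.
\end{thm}

\begin{thm}\label{T2}
Let $p,q\in(1,\infty)$, $\rho\equiv1$, and let $\|\cdot\|_Z$ be any norm on $\cS_0(l_2)$. Suppose that, for all nonrandom step functions $g:(0,T)\to\cS_0(l_2)$, the solution of \eqref{main} with $f=0$ satisfies
\begin{equation}\label{Z}
\|u\|_{\bH^{\gamma+2}_{p,q}}\le C\|g\|_{L_q((0,T);Z)} .
\end{equation}
Then the following hold.

(i) $q\ge2$.

(ii) If $p\geq2$, then $\|v\|_{Y^\gamma_{p,q}}\le C'\|v\|_Z$ for all $v\in\cS_0(l_2)$.

(iii) If $\|\cdot\|_Z$ is translation invariant, then $p\ge2$.
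\end{thm}

\begin{rem}\label{remfrac}
Consider the kernels \eqref{powers}.

(i) If $q>2$ or $p=2$, then $\|g\|_{Y^\gamma_{p,q}}\sim\|\Psi_*(A)B^{\gamma/2}g\|_p$ by Lemma \ref{A2}. Hence $H_p^{\phi,\gamma+c_0}(l_2)\subset Y^\gamma_{p,p}$, and the main theorem of \cite{KPR} follows from Theorem \ref{T1} with $q=p$ and $\rho\equiv1$. If $\beta=1/2$ and $\phi$ is unbounded, both inclusions
$$
H_p^{\phi,\gamma+\kappa}(l_2)\subset Y^\gamma_{p,p}\subset H_p^{\phi,\gamma}(l_2)
$$
are strict, because an $L_p$-multiplier must have a bounded symbol.

(ii) If $q=2$, the substitution $\tau=r^\alpha$ gives
$$
\|g\|^2_{Y^\gamma_{p,2}}=\frac1\alpha\int_1^\infty\tau^{(2\beta-1)/\alpha}\|B(\tau+A)^{-1}B^{\gamma/2}g\|_p^2\,\frac{d\tau}\tau .
$$
For $\beta>1/2$ this is the resolvent description of a Besov norm with second index $2$. For $\beta=1/2$ it is the limiting case of smoothness zero.

(iii) The condition $\tilde b/\tilde a\in L_2(1,\infty)$ means $\beta<1/2$. In that case $L_g$ is unrestricted.
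\end{rem}

When $\beta\geq1/2$ some bound on $L_g$ is needed, and in $L_2$ we can find it exactly. With $s=(2\beta-1)/\alpha$, put
$$
m_{\alpha,\beta}:=\frac{\sin\big((1-s)\pi\alpha/2\big)}{\alpha\sin(\pi s)\sin(\pi\alpha/2)}\quad(\beta>1/2),\qquad m_{\alpha,1/2}:=\frac1{\pi\alpha}.
$$
At $s=1$ the first expression is understood as its limit $1/(2\sin(\pi\alpha/2))$.

\begin{thm}\label{T3}
Consider \eqref{frac} with $\beta\ge1/2$, $p=q=2$ and $\rho\equiv1$. Give $Y^\gamma_{2,2}$ the norm $\|\Psi_*(A)B^{\gamma/2}g\|_2$. Then Theorem \ref{T1} holds with $M_1=m_{\alpha,\beta}^{1/2}$.

If $\phi$ is unbounded, this constant is sharp. Namely, let $L^2m_{\alpha,\beta}\geq1$, $f=0$, $g^k=0$ for $k\ge2$, and $g^1(u)=L\Psi_*(A)^{-1}Bu+g_0$. Then there is no $C$ such that a solution satisfying \eqref{est} exists for every $g_0\in\cS_0$.
\end{thm}

Now take $\phi(\lambda)=\lambda$, $\rho\equiv1$ and $\sigma\in\bR$, and consider
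\begin{equation}\label{grad}
\partial_t^\alpha u=\Delta u+f+\partial_t^{(1+\alpha)/2}\int_0^t(\sigma u_{x^1}+g)\,dw^1_s .
\end{equation}
We call \eqref{grad} \emph{$(p,q)$-well posed} if for all $f\in\bH^0_{p,q}$ and $g\in\bH^1_{p,q}$ it has a unique solution in $\bH^2_{p,q}$, and $\|u\|_{\bH^2_{p,q}}\le C(\|f\|_{\bH^0_{p,q}}+\|g\|_{\bH^1_{p,q}})$. For given $p\ge2$ and $q>2$, Theorem \ref{T1} shows that this is the case when $|\sigma|$ is small.

\begin{thm}\label{T4}
(i) Equation \eqref{grad} is $(2,2)$-well posed if and only if $\sigma^2<2\sin(\pi\alpha/2)$.

(ii) Let $\alpha\ne1$, $p\ge2$ and $q>2$. If \eqref{grad} is $(p,q)$-well posed, then
$$
\sigma^2\le\begin{cases}24\,q^{-(1-\alpha)/2}&:\ \alpha<1\\ C(\alpha)\,q^{-1}&:\ \alpha>1.\end{cases}
$$
In particular, for each $\sigma\ne0$ the equation fails to be $(p,p)$-well posed for all large $p$.
\end{thm}

Finally we consider space-time white noise. As in \cite{Kr,KPR}, this means \eqref{main} with $g^k(u)=h(u)\eta^k$, where $\{\eta^k\}$ is an orthonormal basis of $L_2(\bR^d)$. We take the Hermite basis.

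\begin{thm}\label{T5}
Let $p,q\in[2,\infty)$, $\rho\in\cA_{q/2}$ and $\theta\in[0,2)$. Let $f$ and $h$ be real $\mathcal P\times\mathcal B(\bR^{d+1})$-measurable functions of $(\omega,t,x,u)$ that are uniformly Lipschitz in $u$, with $f(0)\in\bH^{\theta-2}_{p,q}$ and $h(0)\in\bH^0_{p,q}$. If
\begin{equation}\label{dalang}
\int_{\bR^d}\frac{\Psi(\phi(|\xi|^2))^2}{(1+\phi(|\xi|^2))^{2-\theta}}\,d\xi<\infty,
\end{equation}
then the equation has a unique real solution $u\in\bH^\theta_{p,q}$, and
$$
\|u\|_{\bH^\theta_{p,q}}\le C\big(\|f(0)\|_{\bH^{\theta-2}_{p,q}}+\|h(0)\|_{\bH^0_{p,q}}\big).
$$
Conversely, let $\rho\equiv1$, $f=0$ and $0\ne h=h(x)\in L_2$. If there is a solution in $\bH^\theta_{2,2}$, then \eqref{dalang} holds.
\end{thm}

\begin{rem}
For power kernels, $\phi(\lambda)=\lambda^\delta$ and $\theta=0$, condition \eqref{dalang} is the Dalang condition of Chen, Hu and Nualart \cite{CHN}; see also \cite{AAMM}. Unlike the white noise theorem of \cite{KPR}, Theorem \ref{T5} needs no comparison of $\phi$ with a power. On the other hand, \cite{KPR} allows certain unbounded Lipschitz coefficients, which we do not consider.
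\end{rem}

\section{A priori estimate for linear equation}\label{sec3}

The operator $B^{\gamma/2}$ commutes with the linear equation and preserves $\cS_0$, and by density it suffices to use test functions in $\cS_0$. We therefore take $\gamma=0$, and write $Y=Y^0_{p,q}$. Unless stated otherwise, $p,q\geq2$, $\mu\ge1$, and constants depend only on $a,b,d,p,q,\rho$. In particular they do not depend on $\mu$, $\phi$ or $T$.

We use the following classical facts.

\begin{itemize}
\item[(F1)] The Laplace transform is bounded on $L_2(0,\infty)$.
\item[(F2)] If $\Theta\geq0$ is nonincreasing on $(0,\infty)$ and $h\ge0$, then
$$\int_s^\infty\Theta(t-s)^2h(t)\,dt\le\|\Theta\|_{L_2}^2\,\bM h(s).$$
\item[(F3)] $\bM$ is bounded on $L_{q_1}(\bR,\rho_1dt;L_{p_1}(\bR^d))$ if $1<q_1<\infty$, $1<p_1\le\infty$ and $\rho_1\in\cA_{q_1}$. This follows from Muckenhoupt's theorem, combined for $p_1<\infty$ with Fubini's theorem and extrapolation \cite{CMP}.
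\item[(F4)] For $p,q\in(1,\infty)$ and predictable $G$ we have \cite{NVW07}
$$\bE\Big\|\sum_k\int_0^tG^k\,dw^k_s\Big\|_p^q\sim\bE\Big\|\Big(\int_0^t|G|_{l_2}^2\,ds\Big)^{1/2}\Big\|_p^q .$$
\item[(F5)] Let $p,q\in(1,\infty)$ and $\rho\in\cA_q$. If $m\in C^1(\bR\setminus\{0\};\mathcal L(L_p))$ and the set $\{m(\tau),\tau m'(\tau):\tau\neq0\}$ is R-bounded, then $m$ is a Fourier multiplier on $L_q(\bR,\rho\,dt;L_p)$, with norm at most $C$ times the R-bound \cite{FHL}.
\end{itemize}

\subsection{Multipliers and noise spaces}

The first lemma is a Hilbert-valued form of the bounded $H^\infty$-calculus of $A$ established in \cite{KPR}.

\begin{lem}\label{mult}
Let $1<p<\infty$ and $0<\nu<\pi$. Let $H_1,H_2$ be separable Hilbert spaces, and let $F:\Sigma_\nu\to\mathcal L(H_1,H_2)$ be bounded and holomorphic. Then
$$
\|F(A)v\|_{L_p(H_2)}\le C(d,p,\nu)\sup_{\Sigma_\nu}\|F\|\;\|v\|_{L_p(H_1)}.
$$
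\end{lem}

\begin{proof}
Cauchy's estimates give $\lambda^n\|F^{(n)}(\lambda)\|\le C(n,\nu)\sup\|F\|$ for $\lambda>0$. Since $x^ne^{-x}\le n!(1-e^{-x})$, we have $r^n|\phi^{(n)}(r)|\le n!\,\phi(r)$. By the chain rule, the derivatives of order $n$ of $F(\phi(|\xi|^2))$ are bounded by $C|\xi|^{-n}\sup\|F\|$. Now apply Mikhlin's theorem for Hilbert spaces \cite[Theorem 6.1.6]{BL}.
\end{proof}

Taking diagonal operators on $l_2$, we see that any uniformly bounded family of scalar holomorphic functions $F$ gives an R-bounded family $\{F(A)\}$ on $L_p$.

By Assumption \ref{ker}, $|\tilde a(z)|\sim\tilde a(r)$ and $|\tilde b(z)|\sim\tilde b(r)$ whenever $z\in\Sigma_\vartheta$ and $|z|\sim r$. For $r\geq1$, both $\tilde a(r)$ and $\tilde b(r)$ lie between $C^{-1}r^{-\kappa_0}$ and $C$, and they tend to zero as $r\to\infty$. By (F1), $\tilde b\in L_2(1,\infty)$.

Fix $\nu:=\min\{\varepsilon_0/2,\pi/8\}$. For $\lambda\in\Sigma_\nu$ we have $|1+\lambda\tilde a(z)|\sim1+|\lambda||\tilde a(z)|$, and therefore
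\begin{equation}\label{comp}
|R(z,\lambda)|\sim R(r,|\lambda|),\qquad z\in\Sigma_\vartheta,\ |z|\sim r,\ \lambda\in\Sigma_\nu .
\end{equation}
Moreover, for $r\ge1$ and $l\ge0$,
\begin{equation}\label{Rb}
C^{-1}\tilde b(r)\le R(r,l)\le C\min\{(1+l)\tilde b(r),\ \tilde b(r)/\tilde a(r)\}.
\end{equation}

Put $\Psi_\mu(\lambda):=(\int_\mu^\infty R(r,\lambda)^2dr)^{1/2}$. For $\lambda\in\Sigma_\nu$, the arguments of $1+\lambda$ and $1+\lambda\tilde a(r)$ both lie between $0$ and $\arg\lambda$. Hence $|\arg R(r,\lambda)^2|\le\pi/4$, so that $\Psi_\mu$ is holomorphic on $\Sigma_\nu$ and
\begin{equation}\label{Pc}
|\Psi_\mu(\lambda)|\sim\|R(\cdot,\lambda)\|_{L_2(\mu,\infty)}\sim\Psi_\mu(|\lambda|).
\end{equation}

For an interval $I$, define
$$
X(I):=\begin{cases}L_p(\bR^d;L_2(I;l_2))&:\ q>2\\ L_2(I;L_p(l_2))&:\ q=2,\end{cases}
\qquad [g]_\mu:=\|R(\cdot,A)g\|_{X(\mu,\infty)} .
$$
Since $p\geq2$, Minkowski's inequality gives
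\begin{equation}\label{mink}
\|\cdot\|_{X(I)}\le\|\cdot\|_{L_2(I;L_p(l_2))}.
\end{equation}
Let $P_n$ be the multiplier with symbol $\chi(\xi/n)$, where $\chi\in C_c^\infty$ is real, even and equal to $1$ near the origin. By Mikhlin's theorem, $AP_n$ is bounded on $L_p$.

\begin{lem}\label{spaces}
(i) If $q>2$, then $[g]_\mu\sim\|\Psi_\mu(A)g\|_p$. In all cases $[g]_\mu\le[g]_1\sim\|g\|_Y$.

(ii) $[B^{-1}g]_\mu\le C\|\tilde b\|_{L_2(\mu,\infty)}\|g\|_p$ and $[g]_\mu\le C\|\tilde b/\tilde a\|_{L_2(\mu,\infty)}\|g\|_p$.

(iii) $Y$ is a Banach space, $H_p^{\phi,2}(l_2)\subset Y\subset L_p(l_2)$ continuously, and $\cS_0(l_2)$ is dense in $Y$.
\end{lem}

\begin{proof}
(i) Consider the symbols
$$
e\mapsto\frac{R(\cdot,\lambda)}{\Psi_\mu(\lambda)}\,e,\qquad h\mapsto\int_\mu^\infty\frac{R(r,\lambda)}{\Psi_\mu(\lambda)}\,h(r)\,dr,
$$
acting between $l_2$ and $L_2((\mu,\infty);l_2)$. By \eqref{Pc} they are bounded and holomorphic on $\Sigma_\nu$, and the second is a left inverse of the first. Apply Lemma \ref{mult} to both.

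(ii) Use \eqref{mink}, \eqref{comp}, \eqref{Rb} and Lemma \ref{mult}.

(iii) The first embedding follows from (ii). The second holds because $1/\Psi$ and $1/R(r,\cdot)$, $1\le r\le2$, are uniformly bounded on $\Sigma_\nu$. Completeness is clear for $q>2$, and for $q=2$ it follows from Fatou's lemma. Finally, $P_n$ tends strongly to the identity in $X(1,\infty)$. So each $g\in Y$ is the limit of $P_ng\in H_p^{\phi,2}(l_2)$, and $\cS_0(l_2)$ is dense in the latter space.
\end{proof}

\subsection{The stochastic convolution}

Let $\Gamma_\mu=\{\mu+re^{\pm i\vartheta}:r\ge0\}$, oriented upwards. For $t>0$ and $\lambda\in\Sigma_\nu\cup\{0\}$, set
$$
K(t,\lambda):=\frac1{2\pi i}\int_{\Gamma_\mu}e^{zt}\frac{\tilde b(z)}{1+\lambda\tilde a(z)}\,dz .
$$
The fraction tends to zero at infinity in $\Sigma_\vartheta$ and is square integrable on $\Gamma_\mu$. By Cauchy's theorem, $K$ does not depend on $\mu$, and
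\begin{equation}\label{Keq}
(1+\lambda)\tilde K(z,\lambda)=R(z,\lambda)\quad(\operatorname{Re}z>1),\qquad K+\lambda\,a*K=b .
\end{equation}
Note that $|\mu+re^{\pm i\vartheta}|\sim\mu+r$. With $c=|\cos\vartheta|$, \eqref{comp} therefore gives
\begin{align}
e^{-\mu t}|(1+\lambda)K(t,\lambda)|&\le C\int_0^\infty e^{-ctr}R(\mu+r,|\lambda|)\,dr,\label{K1}\\
e^{-\mu t}\|BK(t,A)v\|_p&\le C\int_0^\infty e^{-ctr}\|R(\mu+r,A)v\|_p\,dr.\label{K2}
\end{align}
For \eqref{K2} we applied Lemma \ref{mult} to $R(\mu+re^{\pm i\vartheta},\cdot)/R(\mu+r,\cdot)$. The right-hand sides decrease in $t$, and (F1) controls their $L_2$-norms.

A process is \emph{elementary} if it is a finite sum of terms $1_{D\times(s,t]}\,v$, with $D\in\mathscr F_s$ and $v$ in $\cS_0$ or $\cS_0(l_2)$. For elementary $g$, put
\begin{equation}\label{T1g}
\cT_1g(t):=\sum_k\int_0^tK(t-s,A)g^k(s)\,dw^k_s .
\end{equation}
This process is adapted and mean continuous, so it has a predictable version. By \eqref{Keq} and the stochastic Fubini theorem, it solves \eqref{main} with $f=0$.

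For a nonnegative process $U$, write
$$
\langle U\rangle_\mu:=\Big(\bE\int_0^Te^{-q\mu t}U(t)^q\rho(t)\,dt\Big)^{1/q},\qquad\|u\|_{\gamma,\mu}:=\big\langle\|u\|_{H_p^{\phi,\gamma}}\big\rangle_\mu .
$$

\begin{thm}\label{key}
If $\rho\in\cA_{q/2}$ and $g$ is elementary, then $\|\cT_1g\|_{2,\mu}\le C\langle[g]_\mu\rangle_\mu$.
\end{thm}

\begin{proof}
\textit{Case 1: $q=2$.} Put
$$
\Theta_s(t):=e^{-\mu s}\int_0^\infty e^{-ctr}\|R(\mu+r,A)g(s)\|_p\,dr .
$$
By (F4), Minkowski's inequality and \eqref{K2},
$$
\bE\|e^{-\mu t}B\cT_1g(t)\|_p^2\le C\,\bE\int_0^t\Theta_s(t-s)^2\,ds .
$$
By (F2), (F1) and $\rho\in\cA_1$,
$$
\int_s^\infty\Theta_s(t-s)^2\rho(t)\,dt\le Ce^{-2\mu s}[g(s)]_\mu^2\,\rho(s).
$$
The estimate follows by Fubini's theorem.

\textit{Case 2: $q>2$.} Put
$$
F(t,\lambda):=\frac{e^{-\mu t}(1+\lambda)K(t,\lambda)}{\Psi_\mu(\lambda)},\qquad G(s):=e^{-\mu s}\Psi_\mu(A)g(s).
$$
By (F4) and Lemma \ref{spaces}(i), it suffices to prove, for each $\omega$, that
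\begin{equation}\label{goal}
\int_0^T\Big\|\Big(\int_0^t|F(t-s,A)G(s)|^2_{l_2}\,ds\Big)^{1/2}\Big\|_p^q\rho(t)\,dt\le C\int_0^T\|G(t)\|_p^q\,\rho(t)\,dt.
\end{equation}
By \eqref{K1}, \eqref{Pc} and (F1), we have $|F(t,\lambda)|\le\Theta(t,|\lambda|)$ on $\Sigma_\nu$, where $\Theta(\cdot,l)$ is nonincreasing and $\|\Theta(\cdot,l)\|_{L_2}\le C$. In particular $|F(t,\cdot)|\le Ct^{-1/2}$.

Apply Cauchy's formula to $\zeta\mapsto F(t,\zeta)(\lambda/\zeta)^{1/2}$ on $\partial\Sigma_{\nu/2}$. For $\lambda>0$ it gives
\begin{equation}\label{cauchy}
F(t,\lambda)=\sum_\pm\int_0^\infty\psi_\pm(\lambda/l)\,F(t,le^{\pm i\nu/2})\,\psi(\lambda/l)\,\frac{dl}l,
\end{equation}
where
$$
\psi(\zeta)=\frac{\zeta^{1/4}}{(1+\zeta)^{1/2}},\qquad\psi_\pm(\zeta)=c_\pm\frac{\zeta^{1/4}(1+\zeta)^{1/2}}{e^{\pm i\nu/2}-\zeta},\qquad|c_\pm|=\frac1{2\pi}.
$$
On $\Sigma_{\nu/4}$ these three functions are bounded by $C\min\{|\zeta|,|\zeta|^{-1}\}^{1/4}$. Hence Lemma \ref{mult} applies to the symbols $e\mapsto\psi(\lambda/\cdot)e$ and $h\mapsto\int_0^\infty\psi_\pm(\lambda/l)h(l)\,dl/l$, acting between any separable Hilbert space $H$ and $L_2(dl/l;H)$.

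Set $V(s,l,x):=|\psi(A/l)G(s)(x)|^2_{l_2}$. The first symbol, with $H=l_2$, gives
\begin{equation}\label{sq}
\Big\|\int_0^\infty V(s,l,\cdot)\,\frac{dl}l\Big\|_{p/2}\le C\|G(s)\|_p^2 .
\end{equation}
The second symbol, with $H=L_2((0,t);l_2)$, together with \eqref{cauchy} gives
$$
\Big\|\Big(\int_0^t|F(t-s,A)G(s)|^2_{l_2}\,ds\Big)^{1/2}\Big\|^2_p\le C\|Q(t,\cdot)\|_{p/2},
$$
where
$$
Q(t,x):=\int_0^t\int_0^\infty\Theta(t-s,l)^2V(s,l,x)\,\frac{dl}l\,ds .
$$

We estimate $Q$ by duality. Put $q_1=(q/2)'$, $p_1=(p/2)'$ and $\rho_1=\rho^{1-q_1}\in\cA_{q_1}$. Let $h\ge0$ be supported in $0<t<T$ and have norm one in $L_{q_1}(\rho_1dt;L_{p_1})$. By (F2), H\"older's inequality, (F3) and \eqref{sq},
\begin{align*}
\int_0^T\!\!\int_{\bR^d}Qh\,dx\,dt&\le C\int_0^T\!\!\int_{\bR^d}\bM h(s,x)\int_0^\infty V(s,l,x)\,\frac{dl}l\,dx\,ds\\
&\le C\Big(\int_0^T\|G(s)\|_p^q\,\rho(s)\,ds\Big)^{2/q}.
\end{align*}
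Taking the supremum over $h$ proves \eqref{goal}.
\end{proof}

The next lemma is the converse estimate.

\begin{lem}\label{conv}
Let $\tau>0$, $v\in H_p^{\phi,2}(l_2)$ and $V(t):=BK(t,A)v$.

(i) If $1<p<\infty$ and $v\ne0$, then $V\not\equiv0$ on $(0,\tau)$.

(ii) If $p,q\ge2$, then $\|v\|_Y\le C(\tau)\|V\|_{X(0,\tau)}$.
\end{lem}

\begin{proof}
The kernel $b$ does not vanish a.e. on $(0,\tau)$, since otherwise $\tilde b(r)$ would decay exponentially. By \eqref{Keq},
$$
b(t)v=B^{-1}V(t)+(a*AB^{-1}V)(t).
$$
This proves (i). By Lemma \ref{mult} and Young's inequality, it also gives $\|v\|_p\le C(\tau)\|V\|_{X(0,\tau)}$.

By \eqref{Rb} and Lemma \ref{mult}, $\|R(r,A)v\|_p\le Cr^{\kappa_0}\|v\|_p$ for $r\ge1$. So \eqref{K2} with $\mu=1$ yields $e^{-t}\|V(t)\|_p\le C(\tau)t^{-1}\|v\|_p$ for $t\ge\tau$. With \eqref{mink} we conclude that
$$
\|e^{-t}V\|_{X(0,\infty)}\le C(\tau)\|V\|_{X(0,\tau)}.
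$$
By \eqref{Keq}, $R(1+r,A)v$ is the Laplace transform of $e^{-t}V(t)$. The Laplace transform has a positive kernel, so by (F1) it is bounded on $X(0,\infty)$. Thus $[v]_1\le C(\tau)\|V\|_{X(0,\tau)}$.
\end{proof}

\subsection{Solvability}

\begin{thm}\label{lin}
Let $\rho\in\cA_{q/2}$, and let $f\in\bH^0_{p,q}$ and $g\in\bY^0_{p,q}$ be independent of $u$. Then \eqref{main} has a unique solution $u=\cT_0f+\cT_1g\in\bH^2_{p,q}$, where $\cT_0,\cT_1$ are linear. There are $M_0$ and $\varepsilon_\mu$, with $\varepsilon_\mu\to0$ as $\mu\to\infty$, such that
\begin{align}
\|\cT_0f\|_{2,\mu}&\le M_0\|f\|_{0,\mu},&\|\cT_0f\|_{0,\mu}&\le\varepsilon_\mu\|f\|_{0,\mu},\label{e0}\\
\|\cT_1g\|_{2,\mu}&\le C\langle[g]_\mu\rangle_\mu,&\|\cT_1g\|_{0,\mu}&\le\varepsilon_\mu\langle\|g\|_Y\rangle_\mu.\label{e1}
\end{align}
\end{thm}

\begin{proof}
Put $\delta_\mu:=\int_0^\infty e^{-\mu t}|a|\,dt$, which tends to zero as $\mu\to\infty$.

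\textbf{Step 1 (uniqueness).} Let $u=-a*Au$. The operator $A$ is bounded on the range of $P_n$. By Young's inequality, a.s.
$$
\|e^{-\mu t}P_nu\|_{L_1((0,T);L_p)}\le C(n,\phi)\,\delta_\mu\|e^{-\mu t}P_nu\|_{L_1((0,T);L_p)} .
$$
Taking $\mu$ large gives $P_nu=0$ for each $n$, and hence $u=0$.

\textbf{Step 2 (elementary data).} Extend $f$ by zero. Its values have spectrum in a fixed ball, so the series $\cT_0f:=\sum_{j\ge0}(-A)^ja^{*(j+1)}*f$ converges to a predictable solution of $u=a*(f-Au)$ of at most exponential growth. Its Laplace transform is $\tilde a(z)(1+\tilde a(z)A)^{-1}\tilde f(z)$. By the Paley--Wiener theorem, $e^{-\mu t}\cT_0f$ is obtained from $e^{-\mu t}f$ by the Fourier multiplier $m(\tau,A)$ in time, where
$$
m(\tau,\lambda)=\frac{\tilde a(\mu+i\tau)}{1+\lambda\tilde a(\mu+i\tau)} .
$$
Assumption \ref{ker} gives
$$
|m|+|\tau\partial_\tau m|\le C\min\{\delta_\mu,(1+|\lambda|)^{-1}\},\qquad\lambda\in\Sigma_\nu.
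$$
Since $\cA_{q/2}\subset\cA_q$, Lemma \ref{mult} and (F5) yield \eqref{e0}.

The first estimate in \eqref{e1} is Theorem \ref{key}. Applying it to $B^{-1}g$ and using Lemma \ref{spaces}(ii),(iii) gives the second.

\textbf{Step 3 (general data).} Elementary processes are dense in $\bH^0_{p,q}$ and $\bY^0_{p,q}$, so $\cT_0$ and $\cT_1$ extend by continuity. Along an approximating sequence, each term of the weak formulation converges in $L_2(\Omega\times(0,T))$, because $a\in L_1(0,T)$ and $b\in L_2(0,T)$. Hence the limit is a solution.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{sec4}

We may assume $\gamma=0$.

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{e1} and Lemma \ref{spaces}(i), there are bounded numbers $M_1(\mu)$ such that
\begin{equation}\label{M1}
\|\cT_1g\|_{2,\mu}\le M_1(\mu)\langle\|g\|_Y\rangle_\mu .
\end{equation}
Put $M_1:=\limsup_{\mu\to\infty}M_1(\mu)$. If $\tilde b/\tilde a\in L_2(1,\infty)$, Lemma \ref{spaces}(ii),(iii) lets us take $M_1(\mu)=C\|\tilde b/\tilde a\|_{L_2(\mu,\infty)}$, and then $M_1=0$.

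By \eqref{small}, there is $\delta\in(0,1)$ with
$$
c_1:=(M_0+\delta)L_f+(M_1+2\delta)L_g<1 .
$$
Put $\Lambda:=2N(M_0+M_1+3)$, and choose $\mu$ so that $M_1(\mu)\le M_1+\delta$ and $\Lambda\varepsilon_\mu\le\delta$. Equip $\bH^2_{p,q}$ with the equivalent norm $\|v\|_*:=\|v\|_{2,\mu}+\Lambda\|v\|_{0,\mu}$.

By Theorem \ref{lin}, the solutions of \eqref{main} are the fixed points of $\Phi(v):=\cT_0f(v)+\cT_1g(v)$. With $v=v_1-v_2$,
\begin{align*}
\|\Phi(v_1)-\Phi(v_2)\|_*&\le(M_0+\delta)\|f(v_1)-f(v_2)\|_{0,\mu}\\
&\qquad+(M_1+2\delta)\big\langle\|g(v_1)-g(v_2)\|_Y\big\rangle_\mu\\
&\le c_1\|v\|_{2,\mu}+\tfrac12\Lambda\|v\|_{0,\mu}\le\max\{c_1,\tfrac12\}\|v\|_* .
\end{align*}
So $\Phi$ has a unique fixed point $u$, and $\|u\|_*\le C\|\Phi(0)\|_*$. This gives \eqref{est}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The solution is given by \eqref{T1g}. By (F4), the hypothesis \eqref{Z} says that
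\begin{equation}\label{Z2}
\int_0^T\Big\|\Big(\int_0^t|BK(t-s,A)g(s)|_{l_2}^2\,ds\Big)^{1/2}\Big\|_p^q\,dt\le C\int_0^T\|g(s)\|_Z^q\,ds.
\end{equation}
Fix $0\ne v\in\cS_0(l_2)$ and put $V(t)=BK(t,A)v$. For $t>0$ this function is continuous in $(t,x)$, and also continuous in $t$ with values in $L_p(l_2)$.

(i) Take $g=\varepsilon^{-1/2}1_{(0,\varepsilon]}v$. For $t>\varepsilon$, Jensen's inequality bounds the square function in \eqref{Z2} from below by $|\varepsilon^{-1}\int_0^\varepsilon V(t-s)\,ds|_{l_2}$. By Fatou's lemma,
\begin{equation}\label{spike}
\|V\|_{L_q((0,T);L_p(l_2))}\le C\liminf_{\varepsilon\to0}\varepsilon^{1/q-1/2}\|v\|_Z .
\end{equation}
If $q<2$, this contradicts Lemma \ref{conv}(i).

(ii) If $q=2$, combine \eqref{spike} with Lemma \ref{conv}(ii). If $q>2$, take $g\equiv v$ and restrict the left side of \eqref{Z2} to $t>T/2$. This gives $\|V\|_{X(0,T/2)}\le C\|v\|_Z$, and Lemma \ref{conv}(ii) applies again.

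(iii) By Lemma \ref{conv}(i) and continuity, there are an interval $I\subset(0,T/2)$, a ball $D$ and $c>0$ such that $|V|_{l_2}\ge c$ on $I\times D$. Choose $y\in\bR^d$ so that the balls $D+jy$ are disjoint. Put $g(s)=v(\cdot-jy)$ on $I_j=((j-1)T/n,jT/n]$, $1\le j\le n$. The right side of \eqref{Z2} does not depend on $n$.

Let $t\in(T/2,T)$ and let $n$ be large. Then $t-I$ contains at least $c'n$ of the intervals $I_j$. For each such $j$, the square function is at least $c(T/n)^{1/2}$ on $D+jy$. Its $L_p$-norm is therefore at least $c''n^{1/p-1/2}$, which forces $p\ge2$.
\end{proof}

\section{Proof of Theorems \ref{T3} and \ref{T4}}\label{sec5}

In this section the kernels are \eqref{powers}, $\gamma=0$ and $m=m_{\alpha,\beta}$. By Lemma \ref{A2}(ii), for every $\tau>0$,
\begin{equation}\label{lim}
\lim_{\lambda\to\infty}\frac{(1+\lambda)^2}{\Psi_*(\lambda)^2}\int_0^\tau K(t,\lambda)^2\,dt=m .
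\end{equation}

\begin{proof}[Proof of Theorems \ref{T3} and \ref{T4}(i)]
By the isometries of It\^o and Plancherel, \eqref{M1} holds with
$$
M_1(\mu)^2=\sup_{\lambda\ge0}\frac{(1+\lambda)^2}{\Psi_*(\lambda)^2}\int_0^Te^{-2\mu t}K(t,\lambda)^2\,dt .
$$
By \eqref{K1}, \eqref{Rb} and (F1), the integral is at most $C\|\tilde b\|^2_{L_2(\mu,\infty)}$. Using this for bounded $\lambda$ and \eqref{lim} for large $\lambda$, we get $\limsup_\mu M_1(\mu)^2\le m$. This proves the first claim of Theorem \ref{T3}.

For \eqref{grad} we have $\Psi_*=(1+\lambda)^{1/2}$, $L_f=0$, $L_g=|\sigma|$ and $1/m=2\sin(\pi\alpha/2)$. Sufficiency in Theorem \ref{T4}(i) follows.

We prove the two negative statements together. Write $\lambda=\phi(|\xi|^2)$. Let $\ell(\xi)$ be the symbol of the noise operator, that is, $L(1+\lambda)/\Psi_*(\lambda)$ or $i\sigma\xi^1$; in the second case put $L=|\sigma|$. Assume $L^2m\geq1$. Let $u\in\bH^2_{2,2}$ be a solution with $f=0$ and with a time-independent free term $0\neq g_0\in\cS_0$.

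Formula \eqref{T1g} extends by continuity, so for a.e. $\xi$,
$$
\hat u(t,\xi)=\int_0^tK(t-s,\lambda)\big(\ell\hat u(s,\xi)+\hat g_0(\xi)\big)\,dw^1_s .
$$
Since $\bE\hat u=0$, the function $y(t):=\bE|\hat u(t,\xi)|^2$ satisfies $y=K^2*(|\ell|^2y+|\hat g_0|^2)$. Fix $n$ and put $I_n(\lambda):=\int_0^{T/(2n)}K(t,\lambda)^2dt$. Iterating $n$ times, we obtain for a.e. $t\geq T/2$
$$
y(t)\ge|\hat g_0(\xi)|^2\,I_n(\lambda)\sum_{j=0}^{n-1}\big(|\ell(\xi)|^2I_n(\lambda)\big)^j .
$$
Let $\hat g_0$ be supported in the unit ball centered at $(r,0,\dots,0)$, and let $r\to\infty$. By \eqref{lim}, $|\ell|^2I_n\to L^2m\ge1$ and $(1+\lambda)^2I_n/\Psi_*^2\to m$ uniformly on this ball. Hence, for large $r$,
$$
\|u\|^2_{\bH^2_{2,2}}\ge\tfrac14\,nmT\,\|\Psi_*(A)g_0\|_2^2 .
$$
Since $n$ is arbitrary, \eqref{est} cannot hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(ii)]
We may assume $\sigma\neq0$. Here $\beta=(1+\alpha)/2$. Put $K_1:=K(\cdot,1)$, and let $y_0$ solve $y_0=a*(1-y_0)$. Both are bounded for $t\geq1$ by \eqref{ML}, and for $\operatorname{Re}z>0$,
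\begin{equation}\label{K1L}
\tilde K_1(z)=\frac1{z^{(1-\alpha)/2}+z^{(1+\alpha)/2}},\qquad\tilde y_0(z)=\frac1{z(1+z^\alpha)} .
\end{equation}

\textbf{Step 1 (reduction to one frequency).} Let $W$ be a Wiener process. Since $K_1$ is locally square integrable, Picard iteration gives a unique solution, locally bounded in $L_q(\Omega)$, of
\begin{equation}\label{y}
y(t)=y_0(t)+i\sigma\int_0^tK_1(t-s)y(s)\,dW_s .
\end{equation}
By \eqref{Keq}, it satisfies $y=a*(1-y)+i\sigma\int_0^tb(t-s)y(s)\,dW_s$.

For $n\geq1$ take $W_s=n^{1/\alpha}w^1_{n^{-2/\alpha}s}$, which does not affect the law of $y$. Then $y_n(t):=y(n^{2/\alpha}t)$ solves
$$
y_n=n^2a*(1-y_n)+i\sigma n\int_0^tb(t-s)y_n(s)\,dw^1_s .
$$
Fix $0\ne\chi\in C_c^\infty(\bR^d)$ and put $v_\varepsilon(x)=e^{inx^1}\chi(\varepsilon x)$. The process $y_nv_\varepsilon$ solves \eqref{grad} with
$$
f=n^2v_\varepsilon-y_n(\Delta+n^2)v_\varepsilon,\qquad g=-\sigma y_n(\partial_{x^1}-in)v_\varepsilon .
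$$
For fixed $n$, the $H^1_p$-norms of $(\Delta+n^2)v_\varepsilon$ and $(\partial_{x^1}-in)v_\varepsilon$ are $O(\varepsilon)\|v_\varepsilon\|_p$. Apply the assumed estimate, divide by $n^2\|v_\varepsilon\|_p$ and let $\varepsilon\to0$. We get $\bE\int_0^T|y_n|^qdt\le C$, with $C$ independent of $n$. Thus $\bE\int_0^\tau|y|^qdt=O(\tau)$ as $\tau\to\infty$, and so
\begin{equation}\label{sub}
\int_0^\infty e^{-\delta t}\|y(t)\|_{L_q(\Omega)}\,dt<\infty\qquad\text{for all }\delta>0 .
\end{equation}

For a nonrandom, locally bounded, complex function $h$, put
$$
\cE_t(h):=\exp\Big(\int_0^th\,dW-\frac12\int_0^th^2\,ds\Big),\qquad y_h(t):=\bE[y(t)\cE_t(h)].
$$
Since $\cE_t=1+\int_0^th\cE_s\,dW_s$, It\^o's isometry and \eqref{y} give
\begin{equation}\label{yh}
y_h=y_0+i\sigma K_1*(hy_h).
\end{equation}

\textbf{Step 2 ($\alpha>1$).} Fix an angle in $(\pi/(1+\alpha),\pi/2)$. On the ray with this argument, the real part of $1/\tilde K_1(z)$ is positive for small $|z|$ and negative for large $|z|$. So there is $z_0=z_0(\alpha)$ with $\operatorname{Re}z_0>0$ and $1/\tilde K_1(z_0)=ic$, where $c$ is real.

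Take the constant $h=c/\sigma$. Then $\|\cE_t(h)\|_{L_{q'}(\Omega)}=\exp(h^2t/(2q-2))$. By H\"older's inequality and \eqref{sub}, $\tilde y_h(z)$ converges absolutely for $\operatorname{Re}z>h^2/(2q-2)$. In this half-plane, \eqref{yh} gives
$$
(1-i\sigma h\tilde K_1(z))\,\tilde y_h(z)=\tilde y_0(z)\ne0 .
$$
The first factor vanishes at $z_0$. Hence $\operatorname{Re}z_0\le c^2/(\sigma^2(2q-2))$, which gives $\sigma^2\le C(\alpha)/q$.

\textbf{Step 3 ($\alpha<1$).} We test $y(t)$ against a probability density that lowers the variance of the noise. The reciprocal of a Bernstein function is completely monotone. So \eqref{K1L} shows that $K_1\ge0$ and $y_0\ge0$, and then $K_1\le b$ by \eqref{Keq}.

On another probability space, with expectation $\bE'$, take a continuous centered Gaussian process $U$ with covariance $\frac14e^{-|s-s'|}$. Fix $t$, and write the Karhunen--Lo\`eve expansion $U=\sum_j\sqrt{c_j}\,\zeta_je_j$ in $L_2(0,t)$, where the $\zeta_j$ are independent standard Gaussians. We have $\sum_jc_j=t/4$, and $c_j\le1/2$ by Young's inequality. Therefore
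$$
\bE'|\cE_t(-iU)|=\bE'\exp\Big(\frac12\sum_jc_j\zeta_j^2\Big)=\prod_j(1-c_j)^{-1/2}\le e^{t/4},
$$
and
$$
Z_t:=\bE'\cE_t(-iU)=\prod_j(1-c_j)^{-1/2}\exp\Big(-\frac{c_j}{2(1-c_j)}\Big(\int_0^te_j\,dW\Big)^2\Big).
$$
Thus $0\le Z_t\le e^{t/4}$ and $\bE Z_t=1$, which imply $\|Z_t\|_{L_{q'}(\Omega)}\le e^{t/(4q)}$.

By Fubini's theorem and the Neumann series for \eqref{yh},
\begin{align*}
\bE[y(t)Z_t]=\bE'y_{-iU}(t)=y_0(t)+\sum_{j\ge1}\sigma^j\int&K_1(t-s_1)\cdots K_1(s_{j-1}-s_j)\,y_0(s_j)\\
&\times\bE'[U(s_1)\cdots U(s_j)]\,ds,
\end{align*}
where the integral is over $0<s_j<\dots<s_1<t$. The interchange of sum and expectation is justified because $\beta>1/2$ and
$$
\bE'|U(s_1)\cdots U(s_j)|\le C^j\Gamma(1+j/2),\qquad (K_1^{*j}*1)(t)\le\frac{t^{j\beta}}{\Gamma(1+j\beta)}.
$$
By Wick's formula, the odd terms vanish and all pairings contribute nonnegatively. Keep only the pairing $(s_1,s_2),(s_3,s_4),\dots$. With $K_2(t):=\frac14e^{-t}K_1(t)$, we obtain
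$$
e^{t/(4q)}\|y(t)\|_{L_q(\Omega)}\ge\bE[y(t)Z_t]\geq\sum_{j\ge0}\sigma^{2j}\big((K_1*K_2)^{*j}*y_0\big)(t).
$$
By \eqref{sub}, the Laplace transform of the left side is finite at $1/q$. Hence
$$
\tfrac14\sigma^2\tilde K_1(1/q)\,\tilde K_1(1+1/q)<1 .
$$
Finally, $\tilde K_1(1/q)\ge\frac12q^{(1-\alpha)/2}$ and $\tilde K_1(1+1/q)\ge\tilde K_1(2)\ge\frac13$. This gives $\sigma^2<24\,q^{-(1-\alpha)/2}$.
\end{proof}

\section{Proof of Theorem \ref{T5}}\label{sec6}

Put $\gamma=\theta-2$. Let $J_\mu$ be the integral in \eqref{dalang} with $\Psi_\mu$ in place of $\Psi$. If \eqref{dalang} holds, then $J_\mu\to0$ as $\mu\to\infty$ by dominated convergence.

For $v\in L_p$, let $G(v):=(v\eta^k)_k$. If $k_0\in L_2(\bR^d)$, Parseval's identity gives, for a.e. $x$,
$$
\sum_k\Big|\int_{\bR^d}k_0(x-y)v(y)\eta^k(y)\,dy\Big|^2=\int_{\bR^d}|k_0(x-y)|^2|v(y)|^2\,dy .
$$
By Young's inequality, the $L_{p/2}$-norm of this function is at most $\|k_0\|_2^2\|v\|_p^2$. Apply this to the kernels of $B^{\gamma/2}$ and $R(r,A)B^{\gamma/2}$, which lie in $L_2$ by \eqref{dalang} and \eqref{Rb}. Using \eqref{mink}, we find that $G(v)\in Y^\gamma_{p,q}$ and
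\begin{equation}\label{wn}
[B^{\gamma/2}G(v)]_\mu\le J_\mu^{1/2}\|v\|_p .
\end{equation}

By Theorem \ref{lin}, $\Phi(v):=\cT_0f(v)+\cT_1G(h(v))$ maps real elements of $\bH^0_{p,q}$ to real elements of $\bH^\theta_{p,q}\subset\bH^0_{p,q}$. The second estimate in \eqref{e0}, the first in \eqref{e1}, and \eqref{wn} give
$$
\|\Phi(v_1)-\Phi(v_2)\|_{0,\mu}\le C\big(\varepsilon_\mu+J_\mu^{1/2}\big)\|v_1-v_2\|_{0,\mu}.
$$
For large $\mu$, $\Phi$ therefore has a unique fixed point $u$, and $\|u\|_{\bH^0_{p,q}}\le C\|\Phi(0)\|_{\bH^0_{p,q}}$. Applying Theorem \ref{lin} to $u=\Phi(u)$ gives the stated estimate.

Conversely, let $u\in\bH^\theta_{2,2}$ be a solution with $f=0$ and $h=h(x)$. Then $P_nu$ solves the equation with free term $P_nG(h)$, so $P_nu=\cT_1P_nG(h)$. By It\^o's isometry for $t>T/2$ and Lemma \ref{conv}(ii),
$$
\|P_nG(h)\|_{Y^\gamma_{2,2}}\le C\|P_nu\|_{\bH^\theta_{2,2}}\le C\|u\|_{\bH^\theta_{2,2}} .
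$$
Since $\sum_k|\widehat{h\eta^k}(\xi)|^2=\|h\|_2^2$, the square of the left side equals $(2\pi)^{-d}\|h\|_2^2$ times the integral \eqref{dalang} with the extra factor $\chi(\xi/n)^2$. Fatou's lemma completes the proof. \qed

\appendix

\section{Auxiliary results}\label{app}

\begin{lem}\label{cm}
Nonzero completely monotone kernels with $a\in L_1(0,1)$ and $b\in L_2(0,1)$ satisfy Assumption \ref{ker} with $\vartheta=3\pi/4$.
\end{lem}

\begin{proof}
The integrability conditions hold because the kernels are nonincreasing. By Bernstein's theorem, $\tilde a(z)=\int_{[0,\infty)}(z+s)^{-1}n(ds)$ for a nonnegative measure $n$. For $z\in\Sigma_{3\pi/4}$, the argument of $z+s$ lies between $0$ and $\arg z$, and $|z|\le C|z+s|$. Hence $|\arg\tilde a(z)|\le3\pi/4$ and
$$
|z\tilde a'(z)|\le C\int\frac{n(ds)}{|z+s|}\le\frac{C}{\cos(3\pi/8)}\,|\tilde a(z)| .
$$
The same argument applies to $b$.
\end{proof}

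\begin{lem}\label{A2}
Let the kernels be \eqref{powers}.

(i) $|\Psi|\sim|\Psi_*|$ on $\Sigma_\nu$. Consequently $\|\Psi(A)g\|_p\sim\|\Psi_*(A)g\|_p$.

(ii) If $\beta\ge1/2$, then \eqref{lim} holds.
\end{lem}

\begin{proof}
(i) We have $R(r,\lambda)=(1+\lambda)r^{\beta-1}/(r^\alpha+\lambda)$. For $\lambda\ge0$, split the integral at $r_0=(1+\lambda)^{1/\alpha}$:
$$
\Psi(\lambda)^2\sim\int_1^{r_0}r^{2\beta-2}\,dr+(1+\lambda)^2\int_{r_0}^\infty r^{2\beta-2\alpha-2}\,dr\sim\Psi_*(\lambda)^2 .
$$
Now use \eqref{Pc} and Lemma \ref{mult}.

(ii) By \eqref{Keq}, $K(t,\lambda)=t^{\alpha-\beta}E_{\alpha,1+\alpha-\beta}(-\lambda t^\alpha)$, where $E_{\alpha,c}$ is the Mittag-Leffler function. For $0<\alpha<2$ one has \cite[Theorem 1.4]{Po}
\begin{equation}\label{ML}
E_{\alpha,c}(-x)=\frac1{\Gamma(c-\alpha)\,x}+O(x^{-2}),\qquad x\to+\infty .
\end{equation}
With $K_1=K(\cdot,1)$ and $s=(2\beta-1)/\alpha$, scaling gives
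$$
\lambda^2\int_0^\tau K(t,\lambda)^2\,dt=\lambda^{s}\int_0^{\tau\lambda^{1/\alpha}}K_1(t)^2\,dt .
$$
If $\beta=1/2$, then $\pi tK_1(t)^2\to1$ by \eqref{ML}, so the right side is asymptotic to $(\pi\alpha)^{-1}\log\lambda$. If $\beta>1/2$, then $K_1\in L_2(0,\infty)$ by \eqref{ML}. Plancherel's theorem and a classical integral give
$$
\int_0^\infty K_1^2\,dt=\frac1\pi\int_0^\infty\frac{r^{2\beta-2}\,dr}{|1+(ir)^\alpha|^2}=\frac1{\pi\alpha}\int_0^\infty\frac{x^{s-1}\,dx}{1+2x\cos(\pi\alpha/2)+x^2}=m_{\alpha,\beta}.
$$
For $\beta=1$ this constant also appears in \cite{AAMM}.
\end{proof}

\end{document}
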